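# Socle ideals of parameters beyond Buchsbaum rings: sharp reduction numbers and unbounded Frobenius test exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(A,\mathfrak m)$ be an unmixed local ring of dimension at least two, and let $s$ be the dimension of the non-Cohen–Macaulay locus of $\widehat A$. We prove that for every parameter ideal $Q$ in a sufficiently high power of $\mathfrak m$, the socle ideal $I=Q:\mathfrak m$ has reduction number at most $\max\{1,s\}$. For every $s\ge2$ this bound is attained by a complete domain. In particular, the Goto–Sakurai equality $I^2=QI$ holds for all deep parameter ideals in every unmixed ring of dimension three, and can fail in dimension four. We also construct, in every characteristic $p>0$, a normal local domain in which socle elements of parameter ideals enter the Frobenius closure arbitrarily late. This answers the question of Katzman and Sharp on Frobenius test exponents for parameter ideals in the negative.

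## 1. Introduction

Throughout, $(A,\mathfrak m)$ is a Noetherian local ring of dimension $d$. A parameter ideal is an ideal generated by a full system of parameters. For $Q\subseteq I$, put
$$r_Q(I)=\inf\{n\ge0: I^{n+1}=QI^n\}.$$
The ring $A$ is *unmixed* if $\dim\widehat A/\mathfrak p=d$ for all $\mathfrak p\in\operatorname{Ass}\widehat A$. We write $\operatorname{nCM}$ for the non-Cohen–Macaulay locus.

We study two uniform properties of parameter ideals. Each was proved first for Cohen–Macaulay rings and then for generalized Cohen–Macaulay rings.

### The equality $I^2=QI$

Let $I=Q:\mathfrak m$ with $Q$ a parameter ideal. Corso, Huneke, Polini and Vasconcelos [CHV, CP, CPV] proved that $I^2=QI$ if $A$ is Cohen–Macaulay and not regular. Goto and Sakurai [GS] set out to extend this to rings that are not Cohen–Macaulay. For $d\ge2$ the main known results are these.

* If $A$ is Buchsbaum, then $I^2=QI$ for all $Q\subseteq\mathfrak m^\ell$, $\ell\gg0$ [GS, Theorem 3.11].
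* The same holds if $A$ is generalized Cohen–Macaulay. This is due to Cuong and Truong [CT], answering a question in [GS].
* If $A$ is unmixed, then $I^2=QI$ for infinitely many specially chosen $Q$ [GS, Corollary 2.13].

There are also results for distinguished parameter ideals of sequentially Cohen–Macaulay rings; see [OTY, §3]. The quasi-socle ideals $Q:\mathfrak m^q$ were treated by Wang [W] for Cohen–Macaulay rings and by Goto, Horiuchi and Sakurai [GHS] for Buchsbaum rings, under depth conditions on $\operatorname{gr}_{\mathfrak m}(A)$.

We treat all deep parameter ideals in all unmixed rings.

**Theorem A.** *Let $d\ge2$ and $s=\max\{1,\dim\operatorname{nCM}(\widehat A)\}$.*

1. *If $A/H^0_{\mathfrak m}(A)$ is unmixed, there is an $\ell$ such that $r_Q(Q:\mathfrak m)\le s$ for every parameter ideal $Q\subseteq\mathfrak m^\ell$.*
2. *Let $A$ be unmixed, and let $\mathfrak b$ be an $\mathfrak m$-primary ideal such that $A:\mathfrak b$, formed in the total ring of fractions, is a ring. Then there is an $\ell$ such that $r_Q(Q:\mathfrak b)\le s$ for every parameter ideal $Q\subseteq\mathfrak m^\ell$.*

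If $\operatorname{depth}A\ge2$, then $A:\mathfrak b=A$, so (2) applies to every $\mathfrak m$-primary ideal $\mathfrak b$.

An unmixed ring has $\dim\operatorname{nCM}(\widehat A)\le d-2$, and an excellent normal ring has $\dim\operatorname{nCM}(\widehat A)\le d-3$. So $I^2=QI$ holds for all deep parameter ideals in **every unmixed ring of dimension three** and **every excellent normal ring of dimension four**. The generalized Cohen–Macaulay case is also contained in (1).

The bound is optimal, even for powers of one system of parameters in a domain.

**Theorem B.** *Let $k$ be a field, $s\ge2$ and $d\ge2s$. There is a complete local domain $A\supseteq k$ of dimension $d$, with $\dim\operatorname{nCM}(A)=s$, and a system of parameters $y_1,\dots,y_d$ with the following property. For $Q=(y_1^n,\dots,y_d^n)$ and $I=Q:\mathfrak m$, one has $I^s\ne QI^{s-1}$ for all $n\ge3$, and $r_Q(I)=s$ for all $n\gg0$.*

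Thus the eventual equality $I^2=QI$ holds in all unmixed rings of a given dimension $d\ge2$ if and only if $d\le3$. Without unmixedness it fails already in dimension two (Example 3.2).

### Frobenius test exponents

In characteristic $p$, let $Q^F=\{a: a^{p^e}\in Q^{[p^e]}\text{ for some }e\}$. Let $\operatorname{Fte}(A)$ be the least $e$ such that $(Q^F)^{[p^e]}=Q^{[p^e]}$ for all parameter ideals $Q$, or $\infty$ if there is none.

Katzman and Sharp [KS] proved that $\operatorname{Fte}(A)<\infty$ for Cohen–Macaulay rings. They asked whether this holds for every local ring, or at least every equidimensional one; see [HQ, §1] and the survey [MM]. Finiteness is known for generalized Cohen–Macaulay rings [HKSY], weakly $F$-nilpotent rings [Q], and generalized weakly $F$-nilpotent rings [M]. Brenner [B] showed that there need be no bound for *arbitrary* ideals. His ideals have an unbounded number of generators, and the question for parameter ideals remained open.

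**Theorem C.** *Let $k$ be an algebraically closed field of characteristic $p>0$. There is a normal standard graded $k$-domain of dimension seven whose local ring $(A,\mathfrak m)$ at the vertex has $\operatorname{Fte}(A)=\infty$. More precisely, for every $e$ there are a parameter ideal $Q$ and an element $a\in Q:\mathfrak m$ such that $a\in Q^F$ and $a^{p^e}\notin Q^{[p^e]}$.*

In this ring, then, socle elements satisfy equations of integral dependence of bounded degree, while their Frobenius exponents are unbounded.

Theorems A, B and C are proved in Sections 2, 3 and 4. Section 5 gives an elementary bound for $r_Q(Q:\mathfrak m)$ valid for all $Q$, which answers a further question in [GS].

## 2. Proof of Theorem A

We first prove (2). The hypotheses pass to the completion, because $A:\mathfrak b\cong\operatorname{Hom}_A(\mathfrak b,A)$. The conclusion descends by faithful flatness. So in §§2.1–2.3, the ring $A$ is complete and unmixed, and $E=A:\mathfrak b$ is a ring. All other colon ideals are formed in $A$.

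### 2.1. Two preliminary lemmas

Put $\mathfrak a_0=\prod_{i<d}\operatorname{Ann}H^i_{\mathfrak m}(A)$. We use two standard results of Schenzel ([S, §2.4]; see also [BH, §8.1]). First, $V(\mathfrak a_0)=\operatorname{nCM}(A)$. Second,
$$\mathfrak a_0\cdot\big((z_2,\dots,z_d):z_1\big)\subseteq(z_2,\dots,z_d)\tag{2.1}$$
for every system of parameters $z_1,\dots,z_d$.

Set $\mathfrak a=\mathfrak a_0^d$. Then $\dim A/\mathfrak a\le s$. The ideal $\mathfrak a$ lies in no minimal prime, so it contains a nonzerodivisor.

**Lemma 2.1.** *Let $Q=(x_1,\dots,x_d)$ be a parameter ideal. If $F\in A[X_1,\dots,X_d]$ is a form of degree $t$ with $F(x)\in Q^{t+1}$, then $\mathfrak aF\subseteq QA[X]$.*

*Proof.* Let $f$ be the coefficient of $X^\alpha$ in $F$. Every other monomial of degree $t$, and every monomial of degree $t+1$, is divisible by some $X_i^{\alpha_i+1}$. Hence
$$fx^\alpha\in(x_1^{\alpha_1+1},\dots,x_d^{\alpha_d+1}).$$

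Suppose that $z_1,\dots,z_d$ is a system of parameters and $gz_1^m\in(z_1^{m+1},z_2,\dots,z_d)$. Then $z_1^m(g-g'z_1)\in(z_2,\dots,z_d)$ for some $g'$. By (2.1), $\mathfrak a_0g\subseteq(z_1,\dots,z_d)$. Applying this to each of the $d$ variables in turn gives $\mathfrak a_0^df\subseteq Q$. ∎

We use the Artin–Rees lemma in the following form.

**(AR)** If $\psi:F\to F'$ is a map of finite free modules over a local ring and $\mathfrak n$ is $\mathfrak m$-primary, then $\psi^{-1}(\mathfrak m^\ell F')\subseteq\ker\psi+\mathfrak nF$ for $\ell\gg0$.

**Lemma 2.2.** *Let $\mathfrak n$ be an $\mathfrak m$-primary ideal. There is an $\ell$ such that every parameter ideal $Q\subseteq\mathfrak m^\ell$ satisfies*
$$Q:\mathfrak b\subseteq\mathfrak n\qquad\text{and}\qquad Q:\mathfrak b=QE+(\mathfrak nQ:\mathfrak b).$$

*Proof.* Let the entries of $\mathbf b\in A^m$ generate $\mathfrak b$. Dualizing a presentation of $\mathfrak b$ gives an exact sequence
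$$0\to E\xrightarrow{\ t\mapsto t\mathbf b\ }A^m\xrightarrow{\ \psi\ }A^{m'}.$$
Fix a nonzerodivisor $c\in\mathfrak a$. Apply (AR) to the injection $A\to A^m$, $a\mapsto a\mathbf b$, and to $c\psi$. We obtain an $\ell$ such that
$$\mathfrak m^\ell\subseteq\mathfrak b,\qquad \mathfrak m^\ell:\mathfrak b\subseteq\mathfrak n,\qquad (c\psi)^{-1}(\mathfrak m^\ell A^{m'})\subseteq E\mathbf b+\mathfrak nA^m.$$

Let $Q=(x_1,\dots,x_d)\subseteq\mathfrak m^\ell$. The first assertion is now clear. Since $Q\subseteq\mathfrak b$, we have $QE\subseteq A$, and the inclusion $\supseteq$ in the second assertion follows.

Conversely, let $a\in Q:\mathfrak b$, and write $a\mathbf b=\sum_ix_iv_i$ with $v_i\in A^m$. Then $\sum_ix_i\psi(v_i)=0$. Lemma 2.1, applied to each coordinate with $t=1$, gives $c\psi(v_i)\in QA^{m'}$. Hence $v_i\in t_i\mathbf b+\mathfrak nA^m$ for some $t_i\in E$. Therefore $a-\sum_it_ix_i\in\mathfrak nQ:\mathfrak b$. ∎

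### 2.2. The main step

Every prime containing $\mathfrak{ab}$ has dimension at most $s$. By prime avoidance, we may fix a system of parameters
$$y_1,\dots,y_d\in\mathfrak b\qquad\text{with}\qquad y_{s+1},\dots,y_d\in\mathfrak a.$$
Let $\mathfrak y=(y_1,\dots,y_d)$. Let $K$ be the Koszul algebra on $y_1,\dots,y_d$, with $\partial e_j=y_j$, and let $Z\subseteq K_1$ be the module of cycles. Since $\mathfrak yZ\subseteq\partial K_2$, the Artin–Rees lemma gives an $h$ with
$$\mathfrak m^h\subseteq\mathfrak b\qquad\text{and}\qquad Z\cap\mathfrak m^hK_1\subseteq\mathfrak{by}Z\subseteq\partial(\mathfrak bK_2).\tag{2.2}$$
Put $\mathfrak n=E\mathfrak b\,\mathfrak m^h\mathfrak y$. This is an $\mathfrak m$-primary ideal of $A$ satisfying
$$\mathfrak n\subseteq\mathfrak m^h\mathfrak y,\qquad E\mathfrak n=\mathfrak n.$$
None of these choices depends on $Q$.

Take $\ell$ from Lemma 2.2 for this $\mathfrak n$, and let $Q=(x_1,\dots,x_d)\subseteq\mathfrak m^\ell$ be a parameter ideal. Put
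$$I=Q:\mathfrak b,\qquad J=\mathfrak nQ:\mathfrak b.$$
Then $J\subseteq I\subseteq\mathfrak n$.

**Proposition 2.3.** $J^{s+1}\subseteq QI^s$.

The proof applies the classical determinant trick only in the directions $y_1,\dots,y_s$. The remaining directions are handled by Lemma 2.1 and an alternating cancellation.

*Proof.* Put $L=Q+J\subseteq I$. Since $\mathfrak bJ\subseteq\mathfrak nQ\subseteq\mathfrak bQ$, we have $\mathfrak bL=\mathfrak bQ$. Hence
$$\mathfrak bL^s\subseteq Q^s.\tag{2.3}$$
Let $a_1,\dots,a_s,c\in J$. We must show that $ca_1\cdots a_s\in QI^s$.

*Step 1: a determinant.* For $i\le s$ we have $y_ia_i\in\mathfrak nQ\subseteq\mathfrak yQ$. Write $y_ia_i=\sum_{j=1}^dq_{ij}y_j$ with $q_{ij}\in Q$. Then
$$z_i=a_ie_i-\sum_{j=1}^dq_{ij}e_j$$
is a cycle in $LK_1$. So $z=z_1\wedge\dots\wedge z_s$ is a cycle in $L^sK_s$.

Let $D$ be the coefficient of $e_*=e_1\wedge\dots\wedge e_s$ in $z$. Then
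$$D=\det(\delta_{ij}a_i-q_{ij})_{i,j\le s}\in a_1\cdots a_s+QL^{s-1}.$$
Since $Q^sI\subseteq QI^s$, it suffices to prove that $cD\in Q^sI$.

*Step 2: a form representing $cD$.* As $c\in\mathfrak m^h\mathfrak y$, we can write $c=\partial\gamma$ with $\gamma\in\mathfrak m^hK_1$. For $j>s$, let $g_j$ be the coefficient of $e_j\wedge e_*$ in $\gamma\wedge z$. By (2.3), $g_j\in Q^s$. Comparing coefficients of $e_*$ in $cz=\partial(\gamma\wedge z)$ gives
$$cD=\sum_{j>s}y_jg_j.$$
Choose forms $G_j\in A[X]$ of degree $s$ with $G_j(x)=g_j$, and put $G=\sum_{j>s}y_jG_j$. Then $G(x)=cD$. It suffices to show that all coefficients of $G$ lie in $I$, that is, $rG\in QA[X]$ for every $r\in\mathfrak b$.

*Step 3: cancellation.* Let $r\in\mathfrak b$. Since $rc\in\mathfrak nQ\subseteq\mathfrak m^h\mathfrak yQ$, we can write $rc=\partial\rho$ with $\rho\in\mathfrak m^hQK_1$. Then $r\gamma-\rho$ is a cycle in $\mathfrak m^hK_1$. By (2.2), it equals $\partial\omega$ for some $\omega\in\mathfrak bK_2$. Thus
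$$r\,\gamma\wedge z=\rho\wedge z+\partial(\omega\wedge z).\tag{2.4}$$
By (2.3), $\rho\wedge z$ has coefficients in $Q^{s+1}$, and $\omega\wedge z$ has coefficients in $Q^s$.

For distinct $i,j>s$, let $w_{ij}$ be the coefficient of $e_i\wedge e_j\wedge e_*$ in $\omega\wedge z$, and put $w_{ii}=0$. Then $w_{ji}=-w_{ij}$. Comparing coefficients of $e_j\wedge e_*$ in (2.4) gives
$$rg_j\equiv\sum_{i>s}y_iw_{ij}\pmod{Q^{s+1}}.$$
Choose forms $W_{ij}$ of degree $s$ with $W_{ij}(x)=w_{ij}$, $W_{ji}=-W_{ij}$ and $W_{ii}=0$. For $j>s$ we have $y_j\in\mathfrak a$, so Lemma 2.1 yields
$$y_j\Big(rG_j-\sum_{i>s}y_iW_{ij}\Big)\in QA[X].$$
Sum over $j>s$. Since $\sum_{i,j>s}y_iy_jW_{ij}=0$, we obtain $rG\in QA[X]$. ∎

### 2.3. Proof of (2)

We have $EJ\subseteq E\mathfrak n\subseteq A$ and $\mathfrak bEJ\subseteq E\mathfrak nQ=\mathfrak nQ$. Hence $EJ=J$. By Lemma 2.2, $I=QE+J$. Since $E$ is a ring, it follows that $EI=I$. Proposition 2.3 now gives
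$$I^{s+1}=QE\,I^s+J^{s+1}=QI^s.\qquad∎$$

### 2.4. Proof of (1)

Let $W=H^0_{\mathfrak m}(A)$ and $\bar A=A/W$. Since $d\ge2$, the ideal $\bar{\mathfrak m}$ is not principal. So in the total ring of fractions of $\bar A$ we have $\bar A:\bar{\mathfrak m}=\bar{\mathfrak m}:\bar{\mathfrak m}$, which is a ring. Thus (2) applies to $\bar A$ and $\bar{\mathfrak m}$, with the same $s$.

Choose $t\ge1$ with $\mathfrak m^t\cap W=0$. Let $Q\subseteq\mathfrak m^\ell$ with $\ell\gg t$, and put $I=Q:\mathfrak m$. By (AR), every element of $Q\bar A:\bar{\mathfrak m}$ is represented by some $a\in\mathfrak m^t$. For such $a$,
$$\mathfrak ma\subseteq(Q+W)\cap\mathfrak m^t=Q.$$
Hence $I\bar A=Q\bar A:\bar{\mathfrak m}$, and (2) gives $I^{s+1}\subseteq QI^s+W$. Finally, $I^{s+1}\subseteq\mathfrak mI\subseteq Q$ and $Q\cap W=0$. Therefore $I^{s+1}=QI^s$. ∎

## 3. Proof of Theorem B

We use the following result of Goto and Sakurai [GS, Proposition 2.3]. If the multiplicity $e(A)$ exceeds $1$, then for every parameter ideal $Q$,
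$$\mathfrak m(Q:\mathfrak m)=\mathfrak mQ.\tag{3.1}$$

We first find an obstruction in modules of Koszul cycles, and then realize it in a domain.

### 3.1. Modules of Koszul cycles

Let $R=k[[y_1,\dots,y_d]]$, with maximal ideal $\mathfrak r$. Let $K$ be the Koszul algebra on $y_1,\dots,y_d$. For $T\subseteq\{1,\dots,d\}$, write $y_T$ and $e_T$ for the corresponding products, and $\epsilon_T\in\mathbb Z^d$ for the indicator vector. For $t\ge1$, the module $Z_t$ of $t$-cycles is generated by the elements $\partial e_U$ with $|U|=t+1$. The module $Z_1$ has rank $d-1$ and is locally free away from $\mathfrak r$.

Call $T\subseteq\{1,\dots,2s\}$ a *transversal* if it contains exactly one element of each pair $\{2i-1,2i\}$. Define
$$\mathfrak c=(y_U:|U|=s+1),\qquad \mathfrak w_i=(y_{2i-1},y_{2i})+\mathfrak c,\qquad \mathfrak w=(y_T:T\text{ a transversal})+\mathfrak c,$$
where $1\le i\le s$. Then $\dim R/\mathfrak c=s$ and $\mathfrak w_1\cdots\mathfrak w_s\subseteq\mathfrak w$. Put
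$$M_i=\mathfrak w_iZ_1,\qquad P=\mathfrak wZ_s.$$
Exterior multiplication gives an $R$-linear map
$$M_1\otimes_R\dots\otimes_RM_s\to P.\tag{3.2}$$

For $n\ge3$, put $\mathfrak q=(y_1^n,\dots,y_d^n)R$ and
$$u_i=(y_{2i-1}y_{2i})^{n-1}\,\partial(e_{2i-1}\wedge e_{2i})\in\mathfrak rM_i.$$

**Lemma 3.1.**

(a) $\mathfrak ru_i\subseteq\mathfrak{qr}M_i$ *for each $i$.*

(b) $u_1\wedge\dots\wedge u_s\notin\mathfrak q\,(\mathfrak q^{s-1}P:_P\mathfrak r)$.

*Proof.* (a) Put $\alpha=2i-1$ and $\beta=2i$. The identity $\partial^2(e_j\wedge e_\alpha\wedge e_\beta)=0$ gives
$$y_ju_i=y_\alpha^ny_\beta^{n-1}\,\partial(e_j\wedge e_\beta)-y_\beta^ny_\alpha^{n-1}\,\partial(e_j\wedge e_\alpha).$$
Since $n\ge3$, both $y_\alpha^{n-1}$ and $y_\beta^{n-1}$ lie in $\mathfrak{rw}_i$.

(b) All the modules involved are completions of modules over $k[y_1,\dots,y_d]$. These are $\mathbb Z^d$-graded by $\deg y_j=\deg e_j=\epsilon_{\{j\}}$, and we may work with the graded modules.

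The element $u_1\wedge\dots\wedge u_s$ is nonzero and has degree $n\epsilon_{\{1,\dots,2s\}}$. If (b) fails, there are therefore an index $j\le2s$ and a nonzero element
$$v\in\mathfrak q^{s-1}P:_P\mathfrak r\quad\text{of degree }n\epsilon_V,\qquad V=\{1,\dots,2s\}\setminus\{j\}.$$
Because of its degree, $v$ involves only basis elements $e_T$ with $T\subseteq V$.

The element $y_jv$ lies in $\mathfrak q^{s-1}\mathfrak wZ_s$. So it is a $k$-linear combination of elements $y^{n\mu}\,m\,\partial e_U$ of degree $n\epsilon_V+\epsilon_{\{j\}}$, where $|\mu|=s-1$, $m\in\mathfrak w$ is a monomial, and $|U|=s+1$.

The degree forces $\mu=\epsilon_{V\setminus T}$ for some $T\subseteq V$ with $|T|=s$. Then $m\,\partial e_U$ has degree $n\epsilon_T+\epsilon_{\{j\}}$, which forces
$$U=T\cup\{j\},\qquad m=y_T^{n-1}.$$
The monomial $m\in\mathfrak w$ involves only $s$ variables, so $T$ is a transversal. Moreover, $\partial e_U$ equals $\pm y_je_T$ plus terms involving $e_j$.

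It follows that $v$ involves only basis elements $e_T$ for which $T$ is a transversal avoiding $j$. Every such $T$ contains the other member $j'$ of the pair containing $j$. Thus $v=e_{j'}\wedge v'$, where $v'$ does not involve $e_{j'}$. But $v$ is a cycle, so
$$0=\partial v=y_{j'}v'-e_{j'}\wedge\partial v'.$$
This gives $v'=0$, a contradiction. ∎

### 3.2. The domain

Adjoin roots $\theta_i$ with $\theta_i^d=y_i$ for $1\le i\le s$. The ring $\widetilde R=R[\theta_1,\dots,\theta_s]$ is again a power series ring over $k$. With $F_i=R\theta_i\oplus\dots\oplus R\theta_i^{d-1}$, we have
$$\widetilde R=\bigotimes_{i=1}^s(R\oplus F_i).$$

Since $M_i$ is torsion-free of rank $d-1$, it is isomorphic to a submodule $M_i'\subseteq F_i$. Choose $0\ne c_i\in R$ with $c_iF_i\subseteq M_i'$, and put $N_i=c_iM_i'\cong M_i$. Then
$$N_i^2\subseteq c_i^2R+c_i^2F_i\subseteq R+N_i.$$
So $R+N_i$ is a ring, and hence so is
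$$B=\prod_{i=1}^s(R+N_i)=\bigoplus_{\sigma\subseteq\{1,\dots,s\}}N_\sigma\subseteq\widetilde R,\qquad N_\sigma=\prod_{i\in\sigma}N_i.$$
Here the products are taken inside $\widetilde R$, and $N_\emptyset=R$.

The module $N_\sigma$ is $\bigotimes_{i\in\sigma}M_i$ modulo torsion, and $P$ is torsion-free. So projection onto $N_{\{1,\dots,s\}}$, followed by the map induced by (3.2), defines an $R$-linear map
$$\lambda:B\to P.$$

Define
$$A=R+\mathfrak rB.$$
This domain is finite over $R$ and does not depend on $n$. It is complete and local of dimension $d$, with maximal ideal $\mathfrak m=\mathfrak rB$. Since $\mathfrak m^t=\mathfrak r^tB$ and $B/A$ has finite length,
$$e(A)=\operatorname{rank}_RB=d^s>1.$$

If a prime $\mathfrak p$ of $R$ does not contain $\mathfrak c$, then each $(M_i)_{\mathfrak p}=(Z_1)_{\mathfrak p}$ is free. So $A_{\mathfrak p}=B_{\mathfrak p}$ is free over $R_{\mathfrak p}$, and hence Cohen–Macaulay. Therefore
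$$\dim\operatorname{nCM}(A)\le s.\tag{3.3}$$

Let $Q=\mathfrak qA$ and $I=Q:\mathfrak m$. Let $a_i\in\mathfrak rN_i\subseteq A$ correspond to $u_i$. By Lemma 3.1(a),
$$\mathfrak ma_i=B\mathfrak ra_i\subseteq\mathfrak{qr}B\subseteq Q,$$
so $a_i\in I$. By (3.1), $\mathfrak rI^{s-1}\subseteq Q^{s-1}\subseteq\mathfrak q^{s-1}B$. Consequently
$$\lambda(QI^{s-1})=\mathfrak q\,\lambda(I^{s-1})\subseteq\mathfrak q\,(\mathfrak q^{s-1}P:_P\mathfrak r).$$
On the other hand, $\lambda(a_1\cdots a_s)=u_1\wedge\dots\wedge u_s$. Lemma 3.1(b) shows that $a_1\cdots a_s\notin QI^{s-1}$.

Thus $r_Q(I)\ge s$ for all $n\ge3$. Since $s\ge2$, Theorem A forces equality in (3.3), and gives $r_Q(I)=s$ for $n\gg0$. ∎

**Example 3.2 (unmixedness is needed).** Consider the numerical semigroup
$$H=\{0,11,13,14,15,17\}\cup\{m:m\ge22\}.$$
Let $S=k[[t^h:h\in H]]$, with maximal ideal $\mathfrak s$. Let $T$ be any two-dimensional Cohen–Macaulay local ring with residue field $k$ and parameters $z_1,z_2$. The fiber product $A=T\times_kS$ has dimension two, and $\widehat A$ is Cohen–Macaulay away from its maximal ideal.

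For $n\ge22$, put
$$Q=\big((z_1^n,t^n),\,(z_2^n,t^{n+5})\big),\qquad I=Q:\mathfrak m,\qquad J=(t^n,t^{n+5})S.$$
For each nonzero $h\in H$, one of $h+2$ and $h-3$ is a nonzero element of $H$. Hence $t^{n+2}\mathfrak s\subseteq J\mathfrak s$, and so $(0,t^{n+2})\in I$.

If $I^2=QI$, projecting to $S$ gives $t^{2n+4}\in J(J:_S\mathfrak s)$. These are monomial ideals, so $t^{n+4}$ or $t^{n-1}$ lies in $J:_S\mathfrak s$. But $t^{n+4}t^{17}\notin J$ because $21,16\notin H$, and $t^{n-1}t^{11}\notin J$ because $10,5\notin H$. So $I^2\ne QI$ for all $n\ge22$.

## 4. Proof of Theorem C

Let $k$ be algebraically closed of characteristic $p$, and let $q$ range over the powers of $p$, including $1$. Both supersingular and ordinary smooth plane cubics exist over $k$. Let $S_0$ be the homogeneous coordinate ring of a supersingular one, with irrelevant ideal $\mathfrak n_0$.

**Theorem (Brenner [B, Theorem 2.4]).** *For every $e$ there are a homogeneous $\mathfrak n_0$-primary ideal $\mathfrak i\subseteq S_0$ and a homogeneous element $u\in\mathfrak i^F$ with $u^{p^e}\notin\mathfrak i^{[p^e]}$.*

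Fix $e$ and such a pair $(\mathfrak i,u)$. Replacing $\mathfrak i$ by $\mathfrak i+u\mathfrak n_0$ does not change $\mathfrak i^{[p^e]}$ in the degree of $u^{p^e}$. So we may assume that $u\mathfrak n_0\subseteq\mathfrak i$.

We first encode $(\mathfrak i,u)$ in an ideal with five generators, and then in a parameter ideal. The rings we use do not depend on $e$.

### 4.1. Reduction to five generators

Let $S=S_0[v,w]$, a normal Cohen–Macaulay domain of dimension four. Write $\mathfrak i=(a_0,\dots,a_r)$, and choose a homogeneous system of parameters $f_1,f_2\in\mathfrak i$ of $S_0$. Put
$$g=\sum_{i=0}^ra_iv^iw^{r-i},\qquad J=(f_1,f_2,v^{r+1},w^{r+1},g)S,\qquad U=u\,v^rw^r.$$
The ideal $J$ is primary to the irrelevant ideal $S_+$. Binary forms modulo powers of the two variables are used in a similar spirit in Katzman's example [K].

**Lemma 4.1.** *We have $S_+U\subseteq J$. For every $q$, we have $U^q\in J^{[q]}$ if and only if $u^q\in\mathfrak i^{[q]}$.*

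*Proof.* For each $i$,
$$v^{r-i}w^i\,g\equiv a_iv^rw^r\pmod{(v^{r+1},w^{r+1})}.$$
Hence $\mathfrak i\,v^rw^r\subseteq J$. This gives the first assertion and the "if" direction. Conversely,
$$J^{[q]}\subseteq\mathfrak i^{[q]}S+(v^{(r+1)q},w^{(r+1)q}).$$
So if $U^q\in J^{[q]}$, comparing coefficients of $v^{rq}w^{rq}$ gives $u^q\in\mathfrak i^{[q]}$. ∎

### 4.2. An auxiliary ring

Let $X$ be an ordinary smooth plane cubic, with homogeneous coordinate ring $C'$. The ring $C'$ is a normal domain, and it is $F$-pure by Fedder's criterion [F].

Let $C$ be the Segre product of $C'$ with $k[t_0,t_1]$, the classical non-Cohen–Macaulay cone over $X\times\mathbb P^1$. It is a direct summand of $C'[t_0,t_1]$. Hence $C$ is a normal $F$-pure standard graded domain of dimension three. By the Künneth formula,
$$H^2_{C_+}(C)=\bigoplus_{n\in\mathbb Z}H^1\big(X\times\mathbb P^1,\mathcal O(n,n)\big)=H^1(X,\mathcal O_X)\cong k.$$

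Fix a homogeneous system of parameters $c_1,c_2,c_3$ of $C$. By normality, $c_1^q,c_2^q$ is a regular sequence. The long exact sequences of local cohomology give
$$H^0_{C_+}\big(C/(c_1^q,c_2^q)\big)\cong\big(0:_{H^2_{C_+}(C)}(c_1^q,c_2^q)\big)\cong k.\tag{4.1}$$

Let $\phi\in C$ be a homogeneous element representing a generator of (4.1) for $q=1$. Then $C_+^{[q]}\phi^q\subseteq(c_1^q,c_2^q)$. Also $\phi^q\notin(c_1^q,c_2^q)$, because ideals of an $F$-pure ring are Frobenius closed. So $\phi^q$ generates (4.1) for every $q$. We obtain exact sequences of $C$-modules
$$0\to k\xrightarrow{\ 1\mapsto\phi^q\ }C/(c_1^q,c_2^q)\to\bar C_q\to0,\tag{4.2}$$
where $\bar C_q$ is a Cohen–Macaulay ring of dimension one.

### 4.3. The parameter ideals

Let $G=S\otimes_kC$. Since $k$ is algebraically closed, $G$ is a normal standard graded domain of dimension seven. Let $(A,\mathfrak m)$ be its localization at $G_+$. Put
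$$Q=(c_1,\ c_2,\ f_1,\ f_2,\ v^{r+1},\ w^{r+1},\ g+c_3)A,\qquad a=U\phi.$$
The radical of $Q$ contains $S_+$, hence $g$, hence $c_3$, and hence $C_+$. So $Q$ is a parameter ideal.

Tensor (4.2) with $S$ over $k$ and localize at $G_+$. This gives an exact sequence of $A$-modules
$$0\to S_{S_+}\xrightarrow{\ 1\mapsto\phi^q\ }A/(c_1^q,c_2^q)\to(S\otimes_k\bar C_q)_{G_+}\to0,$$
in which $C_+$ annihilates the first term.

The last term is a Cohen–Macaulay local ring of dimension five. The $q$-th powers of the last five generators of $Q$ form a system of parameters for it, and hence a regular sequence on it. So the sequence remains exact modulo these five elements. On the first term, $(g+c_3)^q$ acts as $g^q$. We therefore obtain, for every $q$, an $A$-linear injection
$$S/J^{[q]}\hookrightarrow A/Q^{[q]},\qquad 1\mapsto\phi^q.$$

This injection sends $U^q$ to $a^q$. By Lemma 4.1, the case $q=1$ gives $a\in Q:\mathfrak m$, and for every $q$,
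$$a^q\in Q^{[q]}\iff U^q\in J^{[q]}\iff u^q\in\mathfrak i^{[q]}.$$
Thus $a\in Q^F$ and $a^{p^e}\notin Q^{[p^e]}$. Since $A$ does not depend on $e$, we conclude that $\operatorname{Fte}(A)=\infty$. ∎

**Remark.** The same ideals show that $\operatorname{Fte}(\widehat A)=\infty$. Replacing $(Q,a)$ by $(Q^{[p^t]},a^{p^t})$ for a fixed $t$ shows that the exponents remain unbounded among the parameter ideals inside any given power of $\mathfrak m$. Lemma 4.1 also gives a negative answer to the question in the introduction of [B] of whether there is a Frobenius test exponent for ideals with a bounded number of generators.

## 5. A bound for all parameter ideals

Goto and Sakurai bounded $r_Q(Q:\mathfrak m)$ independently of $Q$ for one-dimensional Buchsbaum rings with $e(A)>1$. They asked whether uniform bounds exist in higher dimension [GS, §1]. Step 1 of the proof of Proposition 2.3 answers this with no Buchsbaum hypothesis.

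**Proposition 5.1.** *Suppose that $d\ge1$ and $e(A)>1$, and let $\nu$ be the embedding dimension of $A$. Then $r_Q(Q:\mathfrak m)\le\nu$ for every parameter ideal $Q$. If $A$ is Buchsbaum or has positive depth, then $r_Q(Q:\mathfrak m)\le\nu-1$.*

*Proof.* Put $I=Q:\mathfrak m$. Since $A$ is not regular, $I\subseteq\mathfrak m$ and $\nu\ge2$. Let $\mathfrak m=(y_1,\dots,y_\nu)$ and $a_1,\dots,a_\nu\in I$.

By (3.1), we can write $a_iy_i=\sum_jq_{ij}y_j$ with $q_{ij}\in Q$. The determinant $\det(\delta_{ij}a_i-q_{ij})$ annihilates $\mathfrak m$, and it is congruent to $a_1\cdots a_\nu$ modulo $QI^{\nu-1}$. It also lies in $I^\nu\subseteq Q$. Hence
$$I^\nu\subseteq QI^{\nu-1}+\big(Q\cap(0:\mathfrak m)\big).$$
Multiplying by $I$ gives $I^{\nu+1}=QI^\nu$. If $A$ is Buchsbaum or has positive depth, then $Q\cap(0:\mathfrak m)=0$, so $I^\nu=QI^{\nu-1}$. ∎

The Buchsbaum rings of [GS, Theorem 4.8] attain the bound $\nu-1$.

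## References

[B] H. Brenner, *Bounds for test exponents*, Compos. Math. 142 (2006); arXiv:math/0412404.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[CHV] A. Corso, C. Huneke and W. V. Vasconcelos, *On the integral closure of ideals*, Manuscripta Math. 95 (1998), 331–347.

[CP] A. Corso and C. Polini, *Links of prime ideals and their Rees algebras*, J. Algebra 178 (1995), 224–238.

[CPV] A. Corso, C. Polini and W. V. Vasconcelos, *Links of prime ideals*, Math. Proc. Cambridge Philos. Soc. 115 (1994), 431–436.

[CT] N. T. Cuong and H. L. Truong, *Asymptotic behavior of parameter ideals in generalized Cohen–Macaulay modules*, J. Algebra 320 (2008); arXiv:0709.1537.

[F] R. Fedder, *F-purity and rational singularity*, Trans. Amer. Math. Soc. 278 (1983).

[GHS] S. Goto, J. Horiuchi and H. Sakurai, *Quasi-socle ideals in Buchsbaum rings*, Nagoya Math. J. 200 (2010).

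[GS] S. Goto and H. Sakurai, *The equality $I^2=QI$ in Buchsbaum rings*, Rend. Sem. Mat. Univ. Padova 110 (2003), 25–56; arXiv:math/0306148.

[HKSY] C. Huneke, M. Katzman, R. Y. Sharp and Y. Yao, *Frobenius test exponents for parameter ideals in generalized Cohen–Macaulay local rings*, J. Algebra 305 (2006).

[HQ] D. T. Huong and P. H. Quy, *A sharp bound for the Frobenius test exponents in generalized Cohen–Macaulay local rings*, arXiv:2605.29544.

[K] M. Katzman, *An example of an infinite set of associated primes of a local cohomology module*, J. Algebra 252 (2002).

[KS] M. Katzman and R. Y. Sharp, *Uniform behaviour of the Frobenius closures of ideals generated by regular sequences*, J. Algebra 295 (2006).

[M] K. Maddox, *A sufficient condition for finiteness of Frobenius test exponents*, arXiv:1809.10063.

[MM] K. Maddox and L. E. Miller, *$F$-depth and $F$-nilpotent rings: generalizations and applications*, arXiv:2609.09558.

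[OTY] K. Ozeki, H. L. Truong and H. N. Yen, *On Hilbert coefficients and sequentially Cohen–Macaulay rings*, arXiv:2103.11334.

[Q] P. H. Quy, *On the uniform bound of Frobenius test exponents*, arXiv:1804.01012.

[S] P. Schenzel, *Dualisierende Komplexe in der lokalen Algebra und Buchsbaum-Ringe*, Lecture Notes in Math. 907, Springer, 1982.

[W] H.-J. Wang, *Links of symbolic powers of prime ideals*, Math. Z. 256 (2007).
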